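\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\dt}{\bullet}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\uH}{\underline{H}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{The Leray spectral sequence is motivic in exactly one way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Suppose that the cohomology groups of pairs of algebraic varieties carry an extra structure which is respected by pullbacks and connecting maps. Mixed Hodge structures, Galois actions and Nori's effective motives are examples. We prove (theorem~\ref{thm:main}) that any such structure extends functorially to the Leray spectral sequences of all morphisms of schemes of finite type, for all perversities, and that it does so in exactly one way. The cohomology may be \'etale cohomology over an arbitrary field, or any generalized cohomology of the complex points, such as $K$-theory or cobordism.

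Arapura \cite[3.1]{A1} proved that an extension exists for singular cohomology and projective maps of quasiprojective varieties over a subfield of $\C$; see also \cite{A2}. Over a quasiprojective base, de Cataldo \cite{dC} treated proper maps, and arbitrary maps for compact supports. De Cataldo and Migliorini \cite{dCM} treated the middle perversity, and noted that their method does not seem to reach other bases or other perversities. Gorinov and Kosolapov \cite{GK} have recently handled proper maps of separated schemes, in both the complex and the \'etale settings, and they announce a companion paper on nonproper maps over $\C$. By a different route, the sheaf theories of Saito \cite{S1}, Ivorra and Morel \cite{IM}, and Ruimy and Tubach \cite{RT} apply to all morphisms in characteristic zero. They concern particular structures on ordinary cohomology, namely mixed Hodge structures and Nori motives with the Lefschetz motive inverted. We know of no earlier uniqueness theorem. Ours implies that the mixed Hodge structures of \cite{A1} and \cite{GK} agree with Saito's, as was expected in both papers.

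As in \cite{A1}, the plan is to compare the Leray spectral sequence with that of a filtration of the base by subvarieties. Three further ideas are needed. First, we repair the failure of base change for a nonproper map by multiplying the coordinates of the source by high powers of functions on the base. This is an algebraic counterpart of exhausting a variety by large balls in rigid geometry, as in \cite{Hu}. Second, the same device produces algebraic skeleta for any perversity on a base $Y$, inside $Y\times\Af^m$. Such skeleta are familiar on triangulated spaces \cite{P}, and our construction parallels the gluing of weight structures \cite{Bo}. Third, raising the perversity by one on an open set turns a connecting map into a differential $d_2$, which every extension has to respect. This is the source of uniqueness. Compact supports and stacks are treated briefly in section~5, and section~6 contains two examples.

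\section{Preliminaries}

A variety is a scheme of finite type over a field $\kappa$. It need not be reduced or separated. We work in either of two settings.

\begin{enumerate}
\item[(Betti)] We are given an embedding $\kappa\subseteq\C$ and a spectrum $\Lambda$. A sheaf on $X$ means a sheaf of Abelian groups on $X(\C)$ which is weakly constructible, that is, locally constant along the members of a finite partition of $X$ into locally closed subvarieties. The category $D(X)$ consists of the sheaves of spectra $L$ on $X(\C)$ whose cohomology sheaves $\uH^i(L)=\pi_{-i}L$ are weakly constructible for one common partition.

\item[(\'etale)] The field is arbitrary, $\ell$ is a prime invertible in it, and $\Lambda$ is $\Z/\ell^n$, $\Z_\ell$ or $\Q_\ell$. A sheaf means a constructible sheaf of $\Lambda$-modules, and $D(X)=D^b_c(X,\Lambda)$. Cohomology groups are taken after extending scalars to $\bar\kappa$.
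\end{enumerate}

We regard $D(X)$ as a stable $\infty$-category, so that fibers and cofibers $L/L'$ are functorial. All functors are derived, and pullbacks are often suppressed. If $Z$ is locally closed, $L_Z$ is the extension by zero of $L|_Z$. For $A$ closed in $B$, we write $\Gamma(B,A;L)=\Gamma(B,L_{B-A})$, and $H^i(B,A;L)$ for its cohomology. Put $h^i(B,A)=H^i(B,A;\Lambda)$. In the Betti case this is the generalized cohomology theory represented by $\Lambda$.

We use the following standard facts \cite{SGA4, Sch}. The categories $D(X)$ are preserved by $f^*$ and $f_*$, and by $s_!$ and $s^!$ for immersions $s$. Proper base change, smooth base change and invariance under $X\times\Af^1\to X$ hold. A sheaf on an affine variety of dimension $d$ has no cohomology above degree $d$ (Artin's theorem). For sheaves of spectra these facts reduce to the case of Abelian sheaves, since $X(\C)$ is finite dimensional and the hypercohomology spectral sequences converge. In the Betti case, the above functors also take a family of objects with a common partition to another such family. To see this, apply them to the direct sum of all the cohomology sheaves.

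Following \cite{A1}, an {\em enrichment} of $h$ consists of an Abelian category $\A$, a faithful exact functor $\Phi:\A\to Ab$, contravariant functors $\cH^i$ from pairs to $\A$ with connecting morphisms for triples, and isomorphisms $\Phi\cH^i\cong h^i$ compatible with pullbacks and connecting maps. We only need $\cH$ on affine pairs. Every $h$ has a universal enrichment, by Nori's construction in the form given in \cite{BP}. Fix an enrichment from now on.

A {\em structure} on an Abelian group is an identification of it with the image under $\Phi$ of an object of $\A$. A homomorphism between groups with structure is {\em admissible} if it comes from a morphism of $\A$, which is then unique. Two structures are identified if the identity map is admissible. Since $\Phi$ is faithful and exact, the inverse of an admissible bijection is admissible. For the same reason, a subgroup or quotient of a group with structure has at most one structure making the inclusion or projection admissible. Kernels, images and cokernels of admissible maps do have one.

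A {\em perversity} on $Y$ is any constructible function $\p:Y\to\Z$. Choose a stratification $s_k:S_k\to Y$ such that $\p$ has a constant value $\p_k$ on $S_k$. Gluing \cite[1.4.10]{BBD} gives a $t$-structure with
$$
{}^\p D^{\le0}=\{L\mid s_k^*L\in D^{\le \p_k}\text{ for all }k\},\quad
{}^\p D^{\ge0}=\{L\mid s_k^!L\in D^{\ge \p_k}\text{ for all }k\}.
$$
It does not depend on the stratification, because ${}^\p D^{\le0}$ is defined by conditions on stalks. We have ${}^\p D^{\le0}\subseteq D^{\le\max\p}$ and ${}^\p D^{\ge0}\subseteq D^{\ge\min\p}$. Given $K\in D(Y)$, we write
$$K_b=\tau^\p_{\le b}K,\qquad P^b=(K_b/K_{b-1})[b].$$
For a morphism $f:X\to Y$ and $K=f_*\Lambda$, the exact couple of the tower $\Gamma(Y,K_b)$ gives the Leray spectral sequence
$$\LL_2^{ab}(f,\p)=H^a(Y,P^b)\Rightarrow h^{a+b}(X).$$
The ordinary one is the case $\p=0$. The middle perverse one is obtained by taking $\p_k=-\dim S_k$ for a sufficiently fine stratification.

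Let $\cP$ be the category of pairs $(f,\p)$. A morphism $(f_1,\p_1)\to(f_2,\p_2)$ is a commutative square whose base map $g:Y_1\to Y_2$ satisfies $\p_1\ge\p_2\circ g$. Then $g^*$ is right $t$-exact, so $g^*f_{2*}\Lambda\to f_{1*}\Lambda$ extends uniquely to the towers. Thus $\LL$ is a contravariant functor on $\cP$.

A {\em natural lift} of $\LL$ on a full subcategory $\cC\subseteq\cP$ is a choice of structures on the groups $\LL_r^{ab}$, $r\ge2$, and on the abutments, for all objects of $\cC$, subject to three conditions.
\begin{enumerate}
\item Each $\LL(f,\p)$, with its filtered abutment, becomes a spectral sequence in $\A$.
\item The morphisms of $\cC$ induce admissible maps.
\item For each affine $M$ and each $M\to X$, the map $h^n(X)\to h^n(M)=\Phi\cH^n(M)$ is admissible.
\end{enumerate}

\section{Nonproper maps}

In this section $f:X\to Y$ is a morphism of affine varieties, and $K=f_*\Lambda$. For closed sets $A\subseteq B\subseteq Y$, the group $H^i(B,A;K)$ can differ from $h^i(f^{-1}B,f^{-1}A)$. Nevertheless, it is the cohomology of an algebraic pair.

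\begin{thm}\label{thm:pairs}
The groups $H^i(B,A;K)$ can be given structures with the following properties.
\begin{enumerate}
\item Pullback along any commutative square which respects the closed sets is admissible.
\item The connecting maps $H^i(B,A;K)\to H^{i+1}(Y,B;K)$ are admissible.
\item The structure on $H^i(Y,\emptyset;K)=h^i(X)$ is $\cH^i(X)$.
\end{enumerate}
\end{thm}

A {\em lattice} for $(f,A)$ is a finitely generated $\OO(Y)$-subalgebra $R\subseteq\OO(X)$ such that each element of $\OO(X)/R$ is killed by a power of the ideal of $A$. Write $\hat f:\hat X=\Spec R\to Y$. The map $X\to\hat X$ is an isomorphism over $Y-A$, so we have an open immersion $\iota$ of $V=f^{-1}(Y-A)$ into $\hat X$. For $L\in D(X)$, the identity over $Y-A$ extends uniquely to a map
$$\theta:(f_*L)_{Y-A}\to \hat f_*\iota_!(L|_V).$$
We call the lattice {\em good} for $L$ if $\theta$ is an isomorphism, or equivalently if the target vanishes along $A$.

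Let $e_1,\ldots,e_m$ generate the ideal of $A$, and let $x_1=1,x_2,\ldots,x_r$ generate the $\OO(Y)$-algebra $\OO(X)$. The products $e_i^Nx_j$ generate a lattice $R_N$. Any lattice contains $R_N$ for large $N$. More generally, suppose that we have a square from $f_1$ to $f$ whose base map takes $A_1$ into $A$. Then any lattice for $(f_1,A_1)$ contains the pullback of $R_N$ for large $N$.

\begin{lemma}\label{lemma:good}
Given $L\in D(X)$, the lattice $R_N$ is good for $L$ for all large $N$.
\end{lemma}

\begin{proof}
For $L\in D(V)$, put $F_N(L)=(\hat f_*\iota_!L)|_A$, computed with $R_N$. This exact functor takes a sheaf to an object with cohomology in degrees between $0$ and $2\dim X$. To prove that $F_N(L)=0$, we may extend scalars to $\C$ or $\bar\kappa$. In the \'etale case we may take $\Lambda=\Z/\ell$, by d\'evissage and Nakayama's lemma. Passing to $\bigoplus\uH^i(L)$, we may assume that $L$ is a sheaf.

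We first treat some special objects. Embed $X$ in $Y\times\Af^r\subset Y\times\PP^r$ by the $x_j$, and let $\bar V$ be the closure of $V$. Let $\bar S\to\bar V$ be a proper map from a smooth variety, with restriction $g:S\to V$. Suppose that the $e_i$ generate an invertible ideal on $\bar S$, and that $\bar S-S$ lies in a divisor $\Delta$ with simple normal crossings. Let $\G$ be a sheaf on $S$ which is constant in the \'etale case, and is the extension by zero of a local system on $\bar S-\Delta$ in the Betti case. We claim that
\begin{equation}\label{eq:special}
F_N(g_*\G)=0\quad\text{for large }N.
\end{equation}

The functions $e_i^Nx_j$ embed $\hat X$ in $Y\times\Af^{mr}$. They also define a map $S\to\Af^{mr}$. Transport $\G$ to its graph and extend by zero, to get a sheaf $\G_N$ on $\bar S\times\Af^{mr}$. As $\bar S$ is proper over $Y$, the direct image of $\G_N$ on $Y\times\Af^{mr}$ is $\iota_!g_*\G$. By proper base change, it suffices to show that the direct image $M$ of $\G_N$ on $\bar S$ vanishes at each closed point $s$ over $A$.

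Choose coordinates $t_1,\ldots,t_n$ centered at $s$ in which $\Delta$ is a union of coordinate hyperplanes. Near $s$, the $e_i$ generate a monomial ideal $(t^\alpha)$. The $x_j$ generate the fractional ideal $(t^{-\beta})$, where $t^\beta$ defines the pullback of the hyperplane at infinity. Thus $S$ is given by $t^{\alpha+\beta}\ne0$, and
$$(e_i^Nx_j)_{i,j}=t^{N\alpha-\beta}\psi,$$
where $\psi$ is a regular vector valued function without zeros. The graph lies in the line subbundle spanned by $\psi$. So we may replace $\Af^{mr}$ by $\Af^1$, and the graph by that of $u=t^{N\alpha-\beta}$. As the question is local at $s$, we may then replace $\bar S$ by $\Af^n$. In the Betti case, the local system extends from a small polydisk minus $\Delta$ to $\C^n-\Delta$.

Since $s$ lies over $A$, we can assume that $\alpha_1>0$. Take $N$ larger than all multiplicities of the divisor at infinity on $\bar S$. Then $w=N\alpha_1-\beta_1$ is positive. Let $\lambda$ act by $t_1\mapsto\lambda t_1$ and $u\mapsto\lambda^wu$. Here $\lambda$ ranges over $\Af^1$ in the \'etale case, and over $[0,1]$ in the Betti case. Both $\G_N$ and $M$ are equivariant for $\lambda\ne0$. Let $\rho$ denote the projection of $\Af^n\times\Af^1$, or of $\Af^n$, to the coordinates $t_2,\ldots,t_n$.

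We now use the standard contraction argument. Suppose that $J$ is equivariant and vanishes along $t_1=0$. Its pullback under the action is the extension by zero, from $\lambda\ne0$, of its pullback under the projection. The resulting map from the first pullback to the second gives an endomorphism of $\rho_*J$, by homotopy invariance. Evaluating at $\lambda=1$ shows that this is the identity, and evaluating at $\lambda=0$ shows that it is zero. So $\rho_*J=0$. Taking $J=\G_N$ gives $\rho_*M=0$. Taking $J=M_{\{t_1\ne0\}}$, we conclude that $M$ vanishes along $t_1=0$. This proves (\ref{eq:special}).

In the Betti case, a sheaf on $V$ is an iterated extension of local systems on smooth locally closed subvarieties, extended by zero. By resolution of singularities, each of these has the form $g_*\G$, and we are done.

In the \'etale case, a sheaf $L$ embeds in the direct image of a constant sheaf under a finite map $V'\to V$ \cite[IX 2.14]{SGA4}. Extend $V'$ to a finite $\bar V$-scheme in which it is dense, blow up the ideal $(e_i)$, and apply de Jong's theorem on alterations \cite[4.1]{dJ} to each component. We obtain a map $L\to g_*\G$, with $g$ and $\G$ as above, which is injective on $\uH^0$. Its cofiber $L'$ is bounded and lies in $D^{\ge0}$. By (\ref{eq:special}), $F_N(L)=F_N(L')[-1]$ for large $N$. Induction on $d$ now shows that, for every sheaf $L$ and every $d$, we have $F_N(L)\in D^{\ge d}$ for large $N$. Take $d>2\dim X$.
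\end{proof}

\begin{proof}[Proof of theorem \ref{thm:pairs}]
Suppose first that $B=Y$. Choose a lattice which is good for $\Lambda$. Then $\theta$ identifies $H^i(Y,A;K)$ with $h^i(\hat X,\hat f^{-1}A)$, and this gives the structure. If $A=\emptyset$ then $\hat X=X$, so (3) holds.

Consider a square from $(f_1,A_1)$ to $(f,A)$, with good lattices chosen for both. For large $N$, the lattice $R_N$ is good, and both $\hat X_1$ and $\hat X$ map to $\Spec R_N$. These maps are compatible with $\theta$, because a morphism out of $K_{Y-A}$ is determined by its restriction to $Y-A$. So the pullback is the composite of an admissible map with the inverse of an admissible bijection. This proves (1) for these groups. Applied to the identity square, it shows that the structure is independent of the lattice.

For general $B$, put
\begin{equation}\label{eq:W}
W=Y\times\Af^1,\quad C^0=(Y\times0)\cup(A\times\Af^1),\quad C^+=C^0\cup(B\times1).
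\end{equation}
For any $L\in D(Y)$, homotopy invariance gives $H^*(W,C^0;L)=0$. Hence the connecting map is an isomorphism
\begin{equation}\label{eq:susp}
\partial:H^i(B,A;L)=H^i(C^+,C^0;L)\cong H^{i+1}(W,C^+;L).
\end{equation}
The pullback of $K$ to $W$ is $(f\times1)_*\Lambda$, so for $L=K$ the right side already has a structure. We transport it to the left. Then (1) holds.

We must check that this agrees with the first definition when $B=Y$. If $\hat X$ is good for $(f,A)$, then $\hat X\times\Af^1$ is good for $(f\times1,A\times\Af^1)$ by smooth base change. Taking the fiber of restriction to $\hat X\times\{0,1\}$ shows that it is also good for $(f\times1,C^+)$. Thus $\theta$ identifies $\partial$ with the corresponding excision and connecting maps for $h$ on $\hat X\times\Af^1$, and these are admissible.

Finally, the connecting map in (2) is $\partial$ followed by restriction from $(W,C^+)$ to $(Y\times1,B\times1)$. So it is admissible.
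\end{proof}

\section{Cellular filtrations}

Fix an affine variety $Y$, a perversity $\p$ and an object $K\in D(Y)$. For an affine $Y$-variety $T$, write $\dim_\p T\le a$ if $H^i(T,L)=0$ for all $i>a$ and all $L\in{}^\p D^{\le0}(Y)$. An increasing filtration $T_\dt$ by closed sets, empty for $a\ll0$ and equal to $T$ for $a\gg0$, is {\em skeletal} if $\dim_\p T_a\le a$ for all $a$. A {\em cellular filtration} is a skeletal filtration $A_\dt$ of some $\tilde Y=Y\times\Af^m$ such that, for all $a$ and $b$,
\begin{equation}\label{eq:cell}
H^i(\tilde Y,A_a;K/K_b)=0\quad\text{for }i\le a+b+1.
\end{equation}

\begin{thm}\label{thm:cell}
Cellular filtrations exist. Moreover, any affine $Y$-variety with a skeletal filtration admits a filtered $Y$-morphism to some cellular $(\tilde Y,A_\dt)$.
\end{thm}

The input is the basic lemma.

\begin{lemma}[Beilinson, Nori]\label{lemma:basic}
Let $\F$ be a sheaf on an affine variety $T$ of dimension $n$. In the \'etale case, assume that $\kappa$ is algebraically closed. There is a closed set $T'\subset T$ of dimension less than $n$ such that $H^i(T,T';\F)=0$ for $i\ne n$.
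\end{lemma}

\begin{proof}
For the Betti case, see \cite{N}. In the \'etale case, choose a smooth affine open $U\subseteq T_{red}$ of pure dimension $n$, with complement of smaller dimension, on which $\F$ is lisse. For field coefficients, $\F_U[n]$ is perverse. By \cite[3.3]{B} (see also \cite[5.1.2]{dCM}), its cohomology relative to a general hyperplane section $H$ is concentrated in degree $0$. Take $T'=(T-U)\cup H$. For $\Z/\ell^n$ and $\Z_\ell$, apply this to the sheaves $\ell^k\F/\ell^{k+1}\F$, which fall into finitely many isomorphism classes.
\end{proof}

The next version holds over every field, including finite ones.

\begin{lemma}\label{lemma:anyfield}
Let $\F$ be a sheaf on an affine variety $T$, and let $d\in\Z$. There is an affine $T$-variety $B$ of dimension at most $d$ such that $H^i(T,\F)\to H^i(B,\F)$ is bijective for $i<d$ and injective for $i=d$.
\end{lemma}

\begin{proof}
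When lemma~\ref{lemma:basic} applies, repeating it gives a closed subvariety $B$. In the remaining \'etale case, we use induction on $d$, starting with $B=\emptyset$ for $d<0$. Let $B'$ be a solution for $d-1$. After replacing $T$ by some $T\times\Af^m$, we may assume that $B'$ is closed in $T$. Then $\F'=\F_{T-B'}$ has no cohomology below degree $d$.

Over a finite extension of $\kappa$, there is a closed subvariety $C$ which solves the problem for $\F'$ and $d$. This means that $H^i(C,\F')=0$ for $i<d$, and that $H^d(T,\F')\to H^d(C,\F')$ is injective. Regard $C$ as a $\kappa$-variety finite over $T$. Geometrically, this replaces it by the disjoint union of its conjugates, so both properties persist. Let $B$ be obtained by gluing $C$ to $B'$ along $C\times_TB'\to B'$. It is finite over $T$, and $H^*(B,B';\F)=H^*(C,\F')$. Comparing the exact sequences of $(T,B')$ and $(B,B')$ finishes the proof.
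\end{proof}

Stratify $Y$ by affine subvarieties $s_k:S_k\to Y$, so that each $S_1\cup\dots\cup S_k$ is closed and $\p$ has a constant value $\p_k$ on $S_k$. Choose a sheaf $\F_k$ on $S_k$ which contains every $\uH^i(s_k^!(K/K_b))$ as a direct summand. In the \'etale case there are only finitely many of these. In the Betti case they have a common partition, since all the truncations $K_b$ are built by the same finite sequence of functors and standard truncations.

\begin{lemma}\label{lemma:step}
Let $A\subseteq\tilde Y=Y\times\Af^m$ be closed, with $\dim_\p A\le a$. For some $m'$, there is a closed set $A'\subseteq Y'=\tilde Y\times\Af^{m'}$ such that
\begin{enumerate}
\item $A'\supseteq A\times\Af^{m'}$ and $A'\cap(\tilde Y\times0)=A$,
\item $\dim_\p A'\le a$,
\item $H^i(Y',A';s_{k*}\F_k)=0$ for all $k$ and all $i\le a-\p_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We arrange (3) for one $k$ at a time, in increasing order. So suppose that the vanishing already holds for $(\tilde Y,A)$ and all indices less than $k$. Let $s:S=S_k\times\Af^m\to\tilde Y$ be the inclusion, and let $\F$ be the pullback of $\F_k$. Then $s_*\F$ is the pullback of $s_{k*}\F_k$. By lemma~\ref{lemma:good}, there is a lattice for $(s,A)$ which is good for $\F$. Let $\hat S$ be its spectrum. The pullback of $(s_*\F)_{\tilde Y-A}$ to $\hat S$ is the sheaf $\iota_!\F$, and pullback gives an isomorphism
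$$H^*(\tilde Y,A;s_*\F)\cong H^*(\hat S,\iota_!\F).$$

Apply lemma~\ref{lemma:anyfield} to $\iota_!\F$ with $d=a-\p_k$, to get $B\to\hat S$. Embed $B$ over $\tilde Y$ as a closed subvariety of some $Y'=\tilde Y\times\Af^{m'}$. By adding a coordinate equal to $1$, we can keep it away from $\tilde Y\times0$. Put $A''=A\times\Af^{m'}$ and $A'=A''\cup B$. Then (1) holds.

The set $B-A''$ lies over $S_k$. So if $L\in{}^\p D^{\le0}$, then $L_{B-A''}\in D^{\le\p_k}$. By Artin's theorem, $H^i(A',A'';L)=H^i(B,L_{B-A''})$ vanishes for $i>a$. This gives (2).

By the choice of $B$, the restriction
$$H^i(Y',A'';s_*\F)\to H^i(A',A'';s_*\F)=H^i(B,\iota_!\F)$$
is bijective for $i<d$ and injective for $i=d$. This gives (3) for the index $k$. For $j<k$, the object $s_{j*}\F_j$ vanishes over $S_k$, and hence on $A'-A''$. So the earlier vanishings are preserved.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:cell}]
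The object $K/K_b$ is an iterated extension of the objects $s_{k*}s_k^!(K/K_b)$, and $s_k^!(K/K_b)\in D^{\ge b+1+\p_k}$. Therefore condition (3) of lemma~\ref{lemma:step} implies (\ref{eq:cell}) for the given $a$ and all $b$.

Let $T_\dt$ be a skeletal filtration of $T$, which may be empty. Embed $T$ over $Y$ as a closed subvariety of some $\tilde Y$. We construct the sets $A_a$ inductively so that $A_a\cap T=T_a$. When $a<\min\p$ and $T_a=\emptyset$, we can take $A_a=\emptyset$. Given $A_{a-1}$, put $A=A_{a-1}\cup T_a$. The two pieces meet in $T_{a-1}$, so $\dim_\p A\le a$ by Mayer--Vietoris. Let $A_a$ be the set $A'$ of lemma~\ref{lemma:step}. Replace $\tilde Y$ and the earlier sets by their products with $\Af^{m'}$, and embed $T$ by the zero section. Once $a\ge\dim Y+\max\p$ and $T_a=T$, we stop and take $A_a=\tilde Y$.
\end{proof}

The following comparison is classical in substance; compare \cite{M}, \cite[\S3]{A1} and \cite{dCM}. We include a proof which covers spectra.

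\begin{lemma}\label{lemma:compare}
Let $A_\dt$ be cellular. Then $H^i(A_a,A_{a-1};P^b)=0$ for $i\ne a$. From $E_2$ onwards, the spectral sequence
$$E_1^{ab}=H^{a+b}(A_a,A_{a-1};K)\Rightarrow H^{a+b}(Y,K)$$
is isomorphic to that of the tower $\Gamma(Y,K_b)$. The isomorphism is natural for filtered morphisms accompanied by maps of towers.
\end{lemma}

\begin{proof}
Put $n=a+b$. As the filtration is skeletal, $H^i(A_a,K_b)=0$ for $i>n$. Together with (\ref{eq:cell}), this gives
$$H^i(A_a,A_{a-1};K_b)=0\ \ (i>n),\qquad H^i(A_a,A_{a-1};K/K_b)=0\ \ (i\le n).$$
The first assertion follows. It also follows that the maps $K\leftarrow K_b\to P^b[-b]$ identify the row $E_1^{\dt b}$ with the complex $H^\dt(A_\dt,A_{\dt-1};P^b)$. Hence $E_2^{ab}=H^a(\tilde Y,P^b)$.

The other term of the derived exact couple is
$$D_2^{ab}=image[H^n(\tilde Y,A_{a-1};K)\to H^n(\tilde Y,A_{a-2};K)].$$
By (\ref{eq:cell}), the map $K_b\to K$ induces a bijection on the source of this arrow and an injection on its target. So we may replace $K$ by $K_b$. Then the target is $H^n(\tilde Y,K_b)$ and the arrow is surjective, since the filtration is skeletal. Thus $D_2^{ab}=H^n(\tilde Y,K_b)$.

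In both exact couples, the maps from $D_2^{ab}$ to $D_2^{a-1,b+1}$, to $E_2^{ab}$ and to the abutment are induced by the same maps out of $H^n(\tilde Y,A_{a-1};K_b)$. It remains to compare the two boundary maps $E_2^{ab}\to D_2^{a+2,b-1}$. Let
$$M=\Gamma(\tilde Y,A_{a-1};K_b),\qquad M'=\Gamma(\tilde Y,A_a;K_{b-1}).$$
The maps $H^n(M/M')\to H^a(\tilde Y,A_{a-1};P^b)\to H^a(\tilde Y,P^b)$ are surjective, because $H^{n+1}(A_a,A_{a-1};K_{b-1})$ and $H^a(A_{a-1},P^b)$ vanish. Lift a class in $E_2^{ab}$ to $z\in H^n(M/M')$. The image of $z$ in $E_1^{ab}$ is a cocycle representing this class. By naturality of connecting maps, both boundaries of the class are given by $\partial z\in H^{n+1}(M')=D_2^{a+2,b-1}$.
\end{proof}

\section{Main theorem}

Recall that $h$ is any of the theories of section 1, and that $(\cH,\A,\Phi)$ is any enrichment of it. Call $(f:X\to Y,\p)$ affine if both $X$ and $Y$ are.

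\begin{thm}\label{thm:main}
The Leray spectral sequence has one and only one natural lift to $\A$ on the category $\cP$ of all morphisms and all perversities. Moreover, its restriction is the only natural lift on each of the following full subcategories:
\begin{enumerate}
\item[(a)] any one which contains all the affine objects,
\item[(b)] projective maps of quasiprojective varieties, with $\p=0$,
\item[(c)] proper maps of separated varieties, with $\p=0$.
\end{enumerate}
\end{thm}

\begin{cor}
Over a subfield of $\C$, the integral Leray spectral sequence of any morphism, for any perversity, is canonically a spectral sequence of effective Nori motives.
\end{cor}

\begin{cor}
For separated complex varieties, the rational mixed Hodge structures given by the theorem are those given by mixed Hodge modules. The same is true of the structures on the Leray spectral sequence constructed in \cite{A1} and \cite{GK}.
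\end{cor}

\begin{proof}
The derived category of mixed Hodge modules has a $t$-structure lifting the standard one \cite[4.6]{S1}. Gluing lifts the $t$-structure of any $\p$. The resulting structure on $H^n(X,\Q)$ is Deligne's \cite{S2}. So Saito's theory gives a natural lift, and (a) applies. The last statement follows from (b) and (c).
\end{proof}

The proof of the theorem has three steps.
\begin{enumerate}
\item[A)] Every object of $\cP$ receives a map from an affine object with the same spectral sequence.
\item[B)] For affine objects, sections 2 and 3 provide a natural lift.
\item[C)] Each group $\LL_2^{ab}$ is a subquotient of the abutment of another Leray spectral sequence, by way of pullbacks and differentials. Every natural lift must respect these maps.
\end{enumerate}

Call $g:M\to Y$ {\em transversal} if, for all morphisms $Z\to Y'\to Y$, the direct image along $Z\to Y'$ commutes with the base change $M\times_YY'\to Y'$. Smooth maps are transversal. If $g$ is transversal, then $g^*$ commutes with the functors $s_k^!$, so it is $t$-exact for $\p$ and $\p\circ g$. Let $\Psi_g(L)$ be the fiber of $L\to g_*g^*L$. A transversal map is a {\em model} if $\Psi$ vanishes for it and for all its base changes. Models are stable under composition and base change. By Jouanolou's lemma \cite[1.5]{Jo}, a quasiprojective variety has an affine model, which is a bundle of affine spaces. The gluing in the next lemma is the construction of \cite{GK}.

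\begin{lemma}\label{lemma:join}
Let $g_1:M_1\to Y$ and $g_2:M_2\to Y$ be transversal, with $M_1$ and $M_2$ affine. Suppose that $M_1\times_YM_2$ has an affine model $M_{12}$. Then there is a transversal map $g:M\to Y$, with $M$ affine, such that $\Psi_g=\Psi_{g_1}\Psi_{g_2}$, also after any base change. Consequently, every variety has an affine model.
\end{lemma}

\begin{proof}
After multiplying $M_1$ and $M_2$ by affine spaces, we can make both maps $M_{12}\to M_i$ closed immersions. Let $M$ be obtained by gluing $M_1$ and $M_2$ along $M_{12}$. All three pieces are transversal over $Y$. Applying Mayer--Vietoris for this closed cover to both sides of a base change map shows that $g$ is transversal. Mayer--Vietoris also shows that $g_*g^*L$ is the fiber product of $g_{1*}g_1^*L$ and $g_{2*}g_2^*L$ over $g_{1*}g_1^*g_{2*}g_2^*L$. This gives the formula for $\Psi_g$, and the argument is unaffected by base change.

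Now join the members of a finite affine open cover of $Y$ in this way, one at a time. The fiber products which occur are quasiaffine, so Jouanolou's lemma applies to them. For an open immersion, $\Psi$ is the functor of sections supported on the complement. So the composite of these functors is zero.
\end{proof}

A model of $f:X\to Y$ is a square from $f':X'\to Y'$ to $f$ in which $Y'\to Y$ and $X'\to X\times_YY'$ are models. When $Y'$ is given the pulled back perversity, this induces an isomorphism of Leray spectral sequences. Every $f$ has an affine model, by two applications of the lemma. Models of morphisms are again stable under composition and under base change along squares.

\begin{proof}[Proof of existence in theorem \ref{thm:main}]
Suppose that $(f,\p)$ is affine. Choose a cellular filtration $(\tilde Y,A_\dt)$ for $K=f_*\Lambda$, and apply theorem~\ref{thm:pairs} to $X\times_Y\tilde Y\to\tilde Y$. It shows that the exact couple formed by the groups $H^*(\tilde Y,A_a;K)$ and $H^*(A_a,A_{a-1};K)$ comes from $\A$, with abutment $\cH^*(X)$. By lemma~\ref{lemma:compare}, this lifts $\LL(f,\p)$.

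Consider a morphism $(f_1,\p_1)\to(f_2,\p_2)$ of affine objects, with cellular filtrations chosen on $\tilde Y_1$ and $\tilde Y_2$. Since pullback is right $t$-exact, the filtration of $\tilde Y_1$ is also skeletal over $(Y_2,\p_2)$. By theorem~\ref{thm:cell}, the disjoint union $\tilde Y_1\sqcup\tilde Y_2$ has a filtered $Y_2$-morphism to some $\tilde Y_3$ which is cellular for $(f_2,\p_2)$. The maps $\tilde Y_1\to\tilde Y_3\leftarrow\tilde Y_2$ induce admissible maps of exact couples, by theorem~\ref{thm:pairs}. From $E_2$ onwards, the second is the identity of $\LL(f_2,\p_2)$, and the first is the pullback. So the pullback is admissible. In particular, the lift is independent of the filtration.

For a general object, we transport the structure from an affine model. Let $(f_1,\p_1)\to(f_2,\p_2)$ be a morphism, and let $f_i'\to f_i$ be affine models. Choose an affine model $f_3'$ of the fiber product $f_1'\times_{f_2}f_2'$, with the perversity pulled back from $\p_1$. Then $f_3'\to f_1'$ is a model. By the affine case, it induces an admissible isomorphism, and $f_3'\to f_2'$ induces an admissible map. This proves naturality, and independence of the model.
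\end{proof}

For uniqueness, we need to see that a natural lift also governs relative spectral sequences. Let $Z$ be a $Y$-variety, and let $Z'\subseteq Z$ be closed. Glue two copies of $Z$ along $Z'$. Restriction from this double to the second copy is split by the folding map. Its kernel on Leray spectral sequences is the spectral sequence of the direct image of $\Lambda_{Z-Z'}$. We call this the spectral sequence of the pair $(Z,Z')$. A natural lift gives it a structure, and maps of pairs induce admissible maps. Pairs on the base are handled by changing the perversity.

\begin{lemma}\label{lemma:lower}
Let $A\subseteq Y$ be closed, and let $c\le\min\p$. Let $\p_A$ be equal to $c$ on $A$ and to $\p$ elsewhere. Then $\tau^{\p_A}_{\le b}(K_{Y-A})=(K_b)_{Y-A}$ for any $K\in D(Y)$.
\end{lemma}

\begin{proof}
The object $(K_b)_{Y-A}$ lies in ${}^{\p_A}D^{\le b}$, by inspection of stalks. The object $(K/K_b)_{Y-A}$ satisfies the conditions defining ${}^{\p_A}D^{>b}$ on $Y-A$. It satisfies them along $A$ because it lies in $D^{>b+c}$.
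\end{proof}

\begin{proof}[Proof of uniqueness in theorem \ref{thm:main}]
Fix two natural lifts. Call a group {\em rigid} if they give it the same structure. Abutments are rigid, because affine models exist. If a map is admissible for both lifts, then rigidity passes from its target to its source when it is injective, and from its source to its target when it is surjective. It therefore suffices to show that each $\LL_2^{ab}=H^a(Y,P^b)$ is rigid.

Fix $a$ and $b$. After base change along a model, we may assume that $Y$ is affine and that it carries a cellular filtration itself. Put $A=A_{a-1}$ and $B=A_a$. By lemma~\ref{lemma:compare}, for all $j$ we have
\begin{equation}\label{eq:van}
H^i(B,A;P^j)=0\ \ (i\ne a),\qquad H^a(Y,B;P^j)=0,\qquad H^a(A,P^j)=0.
\end{equation}
In particular, $H^a(Y,A;P^b)$ surjects onto $H^a(Y,P^b)$ and injects into $H^a(B,A;P^b)$.

Consider cases (b) and (c). By proper base change, the two relative groups just mentioned are $E_2$ terms for the pairs $(X,f^{-1}A)$ and $(f^{-1}B,f^{-1}A)$. The doubles of these pairs are finite over $X$, so they lie in the given subcategory. The spectral sequence of the second pair has only one column, so it equals its abutment and is rigid. This settles (b) and (c).

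In case (a), we may also assume that $X$ is affine. Take $W$ and $C^+$ as in (\ref{eq:W}), and put $C=(A\times\Af^1)\cup(B\times1)$. Pull $\p$ back to $W$. Let $\p'$ be equal to $\p$ on $Y\times0$, and to $\p+1$ elsewhere. We claim that on $W$,
$$K_j':=\tau^{\p'}_{\le j}K\ \text{ is the fiber of }\ K_{j+1}\to (P^{j+1})_{Y\times0}[-j-1].$$
Indeed, this fiber restricts to $K_j$ on $Y\times0$ and to $K_{j+1}$ elsewhere, so it lies in ${}^{\p'}D^{\le j}$. The cofiber of its map to $K$ is an extension of $K/K_{j+1}$ and $(P^{j+1})_{Y\times0}[-j-1]$, both of which lie in ${}^{\p'}D^{>j}$.

Let $\LL^A$, $\LL'$, $\LL^-$ and $\LL^+$ be the spectral sequences of the towers
$$\Gamma(Y,A;K_j),\quad\Gamma(W,C;K'_j),\quad\Gamma(W,C;K_j),\quad\Gamma(W,C^+;K'_j).$$
There are maps from $\LL^-$ and from $\LL^+$ to $\LL'$. Restriction to $Y\times0$ gives $\LL'\to\LL^A$, and there is a map $\LL^A\to\LL$. By lemmas~\ref{lemma:good} and \ref{lemma:lower}, each of the four is the spectral sequence of a pair. The pair is given by a good lattice, and the perversity is $\p_A$, $\p'_C$, $\p_C$ or $\p'_{C^+}$, with $c=\min\p$. Choose the lattices for $A$, $C$ and $C^+$ in this order, each small enough for the previous spectrum to map to its spectrum. Then all these maps come from maps of pairs. So both lifts put structures on the four spectral sequences, for which the maps are admissible and the abutments are rigid.

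By (\ref{eq:susp}),
$$(\LL^+)_2^{ij}=H^{i-1}(W,C^+;P^{j+1})=H^{i-2}(B,A;P^{j+1}).$$
By (\ref{eq:van}), this is concentrated in the column $i=a+2$. Hence $\LL^+$ is rigid. The towers of $\LL^+$, $\LL'$ and $\LL^A$ form a fiber sequence, so we have exact sequences
\begin{equation}\label{eq:les}
(\LL^+)_2^{ij}\to(\LL')_2^{ij}\to H^i(Y,A;P^j)\to(\LL^+)_2^{i+1,j}.
\end{equation}
In particular, $(\LL')_2^{ab}\cong H^a(Y,A;P^b)$. It remains to show that this group is rigid.

Let $Q$ be the cokernel of $(\LL^-)_2^{a+2,b-1}\to(\LL')_2^{a+2,b-1}$. The restriction
$$(\LL^-)_2^{a+2,b-1}=H^{a+2}(W,C;P^{b-1})\to H^{a+2}(Y,A;P^{b-1})$$
is surjective, since $H^{a+3}(W,C^+;P^{b-1})=0$ by (\ref{eq:susp}) and (\ref{eq:van}). By (\ref{eq:les}), $Q$ is therefore a quotient of $(\LL^+)_2^{a+2,b-1}$, and so it is rigid. The proof will be complete once we show that the map
$$(\LL')_2^{ab}\xrightarrow{\ d_2\ }(\LL')_2^{a+2,b-1}\to Q$$
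is injective.

Let $\LL''$ be the spectral sequence of the tower
$$M_j=\Gamma(W,C;K'_j/K_j)=\Gamma(W,C^+;P^{j+1})[-j-1].$$
Here $M_j$ has cohomology only in degree $a+j+2$. Hence both of the maps
$$(\LL'')_2^{ab}\to H^{a+b+1}(M_{b-1})\to(\LL'')_2^{a+2,b-1},$$
whose composite is $d_2$, are bijective. Suppose that $z\in(\LL')_2^{ab}$ maps to zero in $Q$. Then $d_2z$ maps to zero in $\LL''$, and therefore so does $z$. Thus $z$ comes from $(\LL^-)_2^{ab}=H^a(W,C;P^b)$. Restriction to $Y\times1$ identifies this group with $H^a(Y,B;P^b)$, which is zero by (\ref{eq:van}).
\end{proof}

\begin{remark}
The proof of (a) varies the perversity, even if one is only interested in $\p=0$. We do not know whether a lift for nonproper maps is already determined by naturality at $\p=0$ alone.
\end{remark}

\section{Compact supports and stacks}

\begin{cor}
For a morphism $f:X\to Y$ of separated varieties and any perversity, the spectral sequence
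$$H_c^a(Y,{}^\p\uH^b(f_!\Lambda))\Rightarrow h_c^{a+b}(X)$$
has a canonical lift to $\A$.
\end{cor}

\begin{proof}
By Nagata's theorem, $f$ extends to a map of compactifications $\bar X\to\bar Y$. Extend $\p$ by the constant $\min\p$ on $\bar Y-Y$. By lemma~\ref{lemma:lower}, our spectral sequence is that of the pair $(\bar X,\bar X-X)$ over $\bar Y$. Any two compactifications are dominated by a third, so the lift does not depend on the choice.
\end{proof}

On a stack, we use bounded below objects with constructible cohomology sheaves, defined by smooth descent. The remaining definitions carry over.

\begin{thm}
Suppose that $h^i(\Spec\kappa)=0$ for $i<0$. Then the Leray spectral sequence has one and only one natural lift on the category of pairs $(f,\p)$, where $f$ is a morphism of algebraic stacks of finite type over $\kappa$ with affine diagonals.
\end{thm}

\begin{proof}
Call a transversal map $g$ an $n$-model if, after any base change, $\Psi_g$ takes $D^{\ge0}$ into $D^{\ge n}$. These maps are stable under composition and base change. A smooth atlas is a $1$-model. The gluing in lemma~\ref{lemma:join} is also a pushout among algebraic stacks \cite{AHHR}. So joining $n$ copies of an affine atlas gives an affine $n$-model. Define $n$-models of morphisms as before.

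The group $\LL_2^{ab}$ vanishes unless $a\ge\min\p$ and $b\ge-\max\p$. An $n$-model of $f$ does not change the pullback of $P^b$ when $b<n-\max\p-1$. For these $b$, it induces a bijection on $\LL_2^{ab}$ when $a<n+\min\p-1$. Thus any finite collection of terms, differentials and filtered abutments is computed by every $n$-model, once $n$ is large. The reduction to affine objects in the proof of theorem~\ref{thm:main} now applies to each such collection.
\end{proof}

\section{Two examples}

We take $\kappa=\C$, singular cohomology and $\p=0$.

For a proper map to an affine variety, the steps of the Leray filtration are kernels of restriction to subvarieties of the source. Whether this persists for nonproper maps was left open in \cite[2.6]{dC}. It does not. Let $f$ be the inclusion of $X=\Af^1-\{0,1\}$ into $Y=\Af^1-\{0\}$. Then $L^1H^1(X,\Q)=H^1(Y,\Q)$ is a line in a plane. If a morphism $Z\to X$ has finite image, then it kills all of $H^1(X,\Q)$. Otherwise $Z$ contains a curve dominating $X$, and pullback is injective. So $L^1$ is not the kernel of any pullback.

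Our proof describes the filtration by images instead. For any morphism of affine varieties, choose a cellular filtration $(\tilde Y,A_\dt)$, and a good lattice for $X\times_Y\tilde Y\to\tilde Y$ and $A_{a-1}$. Then
$$L^aH^n(X)=image[H^n(\hat X,\hat f^{-1}A_{a-1})\to H^n(X\times_Y\tilde Y)=H^n(X)].$$

To see a lattice at work, consider the polynomial $t=x+x^2y$ as a map $f:\Af^2\to\Af^1$, and let $A=\{0\}$. It is homogeneous of weight $1$ if $x$ and $y$ are given weights $1$ and $-1$. By the contraction argument in lemma~\ref{lemma:good}, $H^*(\Af^1,A;f_*\Z)=0$. On the other hand, $f^{-1}A=\Af^1\sqcup{\mathbb G}_m$, so $H^*(\Af^2,f^{-1}A)\ne0$. The lattice generated by $u=tx$ and $v=ty$ defines the surface
$$\hat X:\quad t^4=t^2u+u^2v.$$
The weights of $t$, $u$ and $v$ are $1$, $2$ and $0$. Hence both $\hat X$ and its fiber over $0$ contract onto the $v$-axis. So $H^*(\hat X,\hat f^{-1}A)=0$, and one rescaling has repaired the failure of base change.

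\end{document}
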